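\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amstext,amsfonts,amsmath}

\newtheoremstyle{theorem}
     {11pt}{11pt}{}{}{\bfseries}{}{.5em}
     {\noindent\thmnumber{#2}. \thmname{#1}\thmnote{#3}}
\theoremstyle{theorem}

\newcommand{\arrow}{\mathbb{A}}
\newcommand{\csf}{{}^{\omega}2}
\newcommand{\tree}{{}^{<\omega}2}
\newcommand{\C}{\mathfrak{c}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nm}{\mathrm{nm}}
\newcommand{\pair}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{exs}[thm]{Examples}

\title{Countable Dense Homogeneity and Rosenthal Compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

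\begin{document}

\begin{abstract}
A Rosenthal compactum is a pointwise compact set of functions of the first Baire class on a Polish space. We show that: (a) every countable dense homogeneous Rosenthal compactum is metrizable; (b) every separable, first-countable, non-metrizable Rosenthal compactum has exactly $\C$ types of countable dense subsets; (c) after the L\'evy collapse of an inaccessible cardinal, every definable countable dense homogeneous compactum is metrizable; (d) ZFC does not decide whether a linearly ordered countable dense homogeneous compactum can have weight $\C$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{compactum} we mean a non-empty compact Hausdorff space. Two countable dense subsets of a space $X$ have the same \emph{type} if some autohomeomorphism of $X$ carries one onto the other. A separable space with only one type is called \emph{countable dense homogeneous} (\emph{CDH}). The classical examples are the Euclidean spaces, the Cantor set and the Hilbert cube. We refer to \cite{survey} for a survey.

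Among metrizable spaces, exotic CDH spaces exist but cannot be simply defined. Hru\v s\'ak and Zamora Avil\'es \cite{definable} proved that a Borel CDH space is Polish, while ZFC provides a CDH set of reals that is not Polish \cite{fhm}.

Non-metrizable CDH compacta also exist, and the known ones all come from set theory. The cube ${}^{\kappa}2$ is CDH when $\kappa<\mathfrak p$ \cite{steprans-zhou}, and further examples were built from CH in \cite{avm} and \cite{hg-cantor}. The ZFC example of Hern\'andez-Guti\'errez, Hru\v s\'ak and van Mill \cite{lambda} is a linearly ordered space obtained by doubling the points of an uncountable $\lambda'$-set. Those authors asked whether ZFC also gives an example of weight $\C$.

The explicit candidates have been ruled out one at a time. Arhangel'ski\u\i{} and van Mill \cite{avm} showed that the double arrow space $\arrow$ is not CDH. Hern\'andez-Guti\'errez \cite{hg-arrow} did the same for $\arrow\times\csf$ and for the finite and countable powers of $\arrow$, and proved that $\arrow$ has $\C$ types of countable dense subsets. These proofs rely on the order of $\arrow$ or on the fact that $\arrow$ contains no Cantor set.

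All of these candidates are \emph{Rosenthal compacta}: they embed in the space of functions of the first Baire class on a Polish space, with the topology of pointwise convergence. By a theorem of Godefroy \cite{godefroy}, this is a definability condition. For a countable dense subset $Q$ of a compactum $K$, let
$$
C_Q(K)=\{f{\restriction}Q:f\in C(K)\}\subset{}^{Q}\R,
$$
with the product topology. A separable compactum $K$ is Rosenthal if and only if $C_Q(K)$ is analytic for every such $Q$. The class contains the Helly space and is closed under closed subspaces, countable products and passing to spaces of probability measures.

Our main result is that every CDH Rosenthal compactum is metrizable (Corollary \ref{cdh}). This is the counterpart, for compact spaces, of the theorem of Hru\v s\'ak and Zamora Avil\'es. In the first-countable case we obtain more: a separable non-metrizable Rosenthal compactum then has $\C$ types of countable dense subsets (Corollary \ref{firstcountable}). An example shows that first-countability is needed for this count. We also extend the result to wider notions of definability (Theorem \ref{higher}) and determine the possible weights of linearly ordered CDH compacta (Corollary \ref{weights}). We do not settle the question about weight $\C$ in general. What we show is that a ZFC example can be neither Rosenthal nor linearly ordered.

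For the proof, we map $K$ irreducibly onto a metrizable compactum and look at the typical fiber, in the sense of category. If it is a point, then some countable dense set lies in a metrizable $G_\delta$-set and another does not. If it is not a point, we compare a dense set that has two points in certain fibers with a dense set that has one. This comparison was made for $\arrow$ in \cite{avm}. In place of the order of $\arrow$ we use a parametrized form of Bourgain's theorem on $G_\delta$-points.

Our general references are \cite{eng} and \cite{kechris}. A non-empty space without isolated points is \emph{crowded}, and a space with no crowded subspace is \emph{scattered}. A family of non-empty open sets is a \emph{$\pi$-base} if each non-empty open set contains one of its members. A point of a compactum is a $G_\delta$-point exactly when it has a countable local base. We will use Sierpi\'nski's theorem that every countable, crowded, first-countable regular space is homeomorphic to the space $\Q$ of rationals. Finally, $\nm(K)$ denotes the set of points of $K$ that have no metrizable neighborhood. It is closed and invariant under autohomeomorphisms, and a compactum $K$ is metrizable if and only if $\nm(K)=\emptyset$.

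\section{Incompatible dense subsets}

Let $U$ be a non-empty open subset of a space $K$, and let $D$ and $E$ be countable dense subsets of $U$. We call $D$ and $E$ \emph{incompatible} if there is no homeomorphism $h:V\to W$ between non-empty open subsets of $U$ such that $h[D\cap V]=E\cap W$. When such $U$, $D$ and $E$ exist, we say that $K$ \emph{has an incompatible pair}. This section gives two ways of producing one.

Call a compactum $L$ \emph{analytically non-metrizable} if, for some countable dense $Q\subset L$, the set $C_Q(L)$ has an analytic subset that is not separable in the supremum norm. The next lemma is suggested by the double arrow and the Alexandroff duplicate of the Cantor set, which are critical examples in Todor\v cevi\'c's structure theory \cite{todorcevic}. We give a direct proof.

\begin{lemma}\label{gdelta}
If $L$ is analytically non-metrizable, there is a countable $S\subset L$ that is not contained in any metrizable $G_\delta$-subset of $L$.
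\end{lemma}
\begin{proof}
Every point of a metrizable $G_\delta$-subset of $L$ is a $G_\delta$-point of $L$. So if $L$ is not first-countable, a singleton will do. Assume that $L$ is first-countable.

By hypothesis, there are a countable dense $Q\subset L$, a Polish space $P$ and a non-separable set $\{f_z:z\in P\}\subset C(L)$ such that $z\mapsto f_z(q)$ is continuous for each $q\in Q$. Fix a complete metric on $P$ and a countable base $\V$ with $P\in\V$. For open $W\subset L$, define a pseudometric on $P$ by
$$
d_W(z,z')=\sup\{|f_z(q)-f_{z'}(q)|:q\in Q\cap W\},
$$
where $\sup\emptyset=0$. There is $\varepsilon>0$ such that $P$ is not a countable union of sets of $d_L$-diameter at most $\varepsilon$. For $V\subset P$, say that $\pair{V,W}$ is \emph{large} if $V$ is not a countable union of sets of $d_W$-diameter at most $\varepsilon$. A large pair $\pair{V,W}$ with $V\in\V$ has the following two properties.

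\begin{quote}
(1) There are $q\in Q\cap W$ and $V_0,V_1\in\V$, of arbitrarily small diameter and with closures in $V$, such that both pairs $\pair{V_i,W}$ are large and $|f_z(q)-f_{z'}(q)|>\varepsilon$ for all $z\in V_0$ and $z'\in V_1$.
\end{quote}

To see this, remove from $V$ all $V'\in\V$ such that $\pair{V',W}$ is not large. What remains has $d_W$-diameter greater than $\varepsilon$. So it contains points $z_0,z_1$ with $|f_{z_0}(q)-f_{z_1}(q)|>\varepsilon$ for some $q\in Q\cap W$. Take small basic neighborhoods of these points.

\begin{quote}
(2) There is $s\in L$ such that $\pair{V,W\cap W'}$ is large for every open neighborhood $W'$ of $s$.
\end{quote}

Otherwise $L$ has a finite open cover $W_0,\dots,W_m$ such that no $\pair{V,W\cap W_j}$ is large. The common refinement of the corresponding countable covers of $V$ shows that $\pair{V,W}$ is not large.

By closing off in $\omega$ steps, we find a countable set $S$ with $Q\subset S\subset L$ and a countable family $\W$ of open sets with these properties: $L\in\W$; the family $\W$ is closed under finite intersections and contains a local base at each point of $S$; and $S$ contains a point as in (2) for each large pair in $\V\times\W$.

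Let $H=\bigcap\{O_n:n<\omega\}$, where each $O_n$ is an open set containing $S$. We define large pairs $\pair{V_t,W_t}\in\V\times\W$ and points $q_t\in Q$ for $t\in\tree$, starting with $\pair{P,L}$. Suppose that $\pair{V_t,W_t}$ is given and $|t|=n$. Take $s\in S$ as in (2), and $W'\in\W$ with $s\in W'$ and $\overline{W'}\subset O_n$. Put $W_{t^\frown0}=W_{t^\frown1}=W_t\cap W'$. Then apply (1) to $\pair{V_t,W_t\cap W'}$ to obtain $q_t$ and sets $V_{t^\frown0},V_{t^\frown1}$ of diameter less than $2^{-n}$.

Let $Z$ be the closure of $\{q_t:t\in\tree\}$. For each $n<\omega$,
$$
Z\subset\{q_t:|t|<n\}\cup\bigcup\{\overline{W_{t^\frown0}}:|t|=n\}\subset O_n,
$$
so $Z\subset H$. For $\sigma\in\csf$, let $z_\sigma$ be the point of $\bigcap_nV_{\sigma\restriction n}$. If $\sigma$ and $\tau$ split at $t$, then $f_{z_\sigma}$ and $f_{z_\tau}$ differ by more than $\varepsilon$ at $q_t\in Z$. Hence $C(Z)$ is not separable. So the compactum $Z$ is not metrizable, and neither is $H$.
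\end{proof}

\begin{propo}\label{first}
Let $K$ be a compactum with a countable $\pi$-base and a dense metrizable $G_\delta$-subset. Suppose that the closure of every non-empty open subset of $K$ is analytically non-metrizable. Then $K$ has an incompatible pair.
\end{propo}
\begin{proof}
Let $\B$ be the $\pi$-base and let $H$ be the $G_\delta$-set. Choose a countable $E\subset H$ that is dense in $K$. For $B\in\B$, let $S_B\subset\overline B$ be given by Lemma \ref{gdelta}, and put $D=E\cup\bigcup\{S_B:B\in\B\}$.

Suppose that $h:V\to W$ is a homeomorphism between non-empty open sets with $h[D\cap V]=E\cap W$. Choose $B\in\B$ with $\overline B\subset V$. Then $\overline B\cap h^{\leftarrow}[H\cap W]$ is a metrizable $G_\delta$-subset of $\overline B$ that contains $S_B$, which is impossible.
\end{proof}

For the second construction, let $\pi:K\to M$ be a continuous map from a compactum onto a metrizable compactum. For $x\in M$ and open $V\subset K$ we write
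$$
F_x=\pi^{\leftarrow}(x),\qquad V^{\#}=\{x\in M:F_x\subset V\},\qquad Y_\pi=\{x\in M:|F_x|>1\}.
$$
The set $V^\#$ is open. The map $\pi$ is \emph{irreducible} if every non-empty open subset of $K$ contains a fiber. In that case preimages of dense sets are dense, and $\pi^{\leftarrow}[V^\#]$ is dense in $V$. Moreover, if $V'$ is a dense open subset of $V$, then $(V')^\#$ is dense in $V^\#$.

\begin{lemma}\label{fibers}
Let $\pi:K\to M$ be irreducible, let $G\subset M$ be comeager, and let $h:V\to W$ be a homeomorphism between non-empty open subsets of $K$. Then for all $x\in V^\#$ outside a meager set there is $\varphi(x)\in G$ such that $h[F_x]=F_{\varphi(x)}$.
\end{lemma}
\begin{proof}
Choose dense open sets $G_n\subset M$ with $\bigcap_nG_n\subset G$. Let $\OO_n$ consist of the open sets $O\subset V$ such that $\pi[O]$ and $\pi[h[O]]$ have diameter less than $2^{-n}$ and $\pi[h[O]]\subset G_n$. The union of $\OO_n$ is dense in $V$. Therefore the open sets
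$$
V_n=\bigcup\{\pi^{\leftarrow}[O^\#]:O\in\OO_n\},\qquad W_n=\bigcup\{\pi^{\leftarrow}[h[O]^\#]:O\in\OO_n\}
$$
are dense in $V$ and $W$, respectively. It follows that $\bigcap_n(V_n\cap h^{\leftarrow}[W_n])^\#$ is comeager in $V^\#$.

Take $x$ in this set and $k\in F_x$, and let $y=\pi(h(k))$. For every $n$ we have $k\in V_n$, so $F_x$ lies in a member of $\OO_n$. Hence $\pi[h[F_x]]=\{y\}$ and $y\in G$. For every $n$ we also have $h(k)\in W_n$, so $F_y\subset h[O]$ for some $O\in\OO_n$. Hence $F_y\subset W$ and $\pi[h^{\leftarrow}[F_y]]=\{x\}$. Thus $h[F_x]=F_y$.
\end{proof}

Suppose that a countable dense $Q\subset K$ has been fixed and that $A\subset M$. A \emph{Borel family on $A$} is a family $\pair{a_x:x\in A}$ of continuous functions from $K$ to $[0,1]$ such that, for every $q\in Q$, the map $x\mapsto a_x(q)$ is Borel on the subspace $A$. The set $A$ itself is arbitrary.

\begin{propo}\label{second}
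Let $\pi:K\to M$ be irreducible and suppose that $Y_\pi$ is not meager. Suppose that there are $A\subset Y_\pi$, with $Y_\pi\setminus A$ meager, and Borel families $\pair{a_x}$ and $\pair{b_x}$ on $A$ such that for each $x\in A$:
\begin{itemize}
\item[(i)] $a_x$ has exactly one zero $p_x$, and $p_x\in F_x$;
\item[(ii)] $b_x$ takes both values $0$ and $1$ on $F_x$.
\end{itemize}
Then $K$ has an incompatible pair.
\end{propo}
\begin{proof}
The preimages of the non-empty members of a countable base of $M$ form a $\pi$-base $\B$ of $K$. For $B\in\B$, consider the functions
$$
x\mapsto\sup a_x[B],\qquad x\mapsto\inf b_x[B],\qquad x\mapsto\sup b_x[B].
$$
They can be computed on $Q\cap B$, so they are Borel on $A$. They extend to Borel functions on $M$, whose restrictions to some comeager set are continuous. After removing a meager set from $A$, we may therefore assume that all of them are continuous on $A$.

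Choose a non-empty open $O\subset M$ such that $A$ is non-meager in every non-empty open subset of $O$. Let $A_0$ be a countable dense subset of $A\cap O$. For $x\in A_0$ choose $u_x,v_x\in F_x$ with $b_x(u_x)=0$ and $b_x(v_x)=1$. By irreducibility, the sets
$$
D=\{u_x:x\in A_0\}\cup\{v_x:x\in A_0\},\qquad E=\{p_x:x\in A_0\}
$$
are dense in $U=\pi^{\leftarrow}[O]$. Suppose that $h:V\to W$ is a homeomorphism between non-empty open subsets of $U$ and that $h[D\cap V]=E\cap W$.

Apply Lemma \ref{fibers} with $G=M\setminus(Y_\pi\setminus A)$. The set $A_1$ of those $x\in A\cap V^\#$ for which $\varphi(x)$ is defined is non-meager. For $x\in A_1$ the fiber $F_{\varphi(x)}=h[F_x]$ is not a singleton, so $\varphi(x)\in A$. Let $r_x=h^{-1}(p_{\varphi(x)})$. Replacing every $b_x$ by $1-b_x$ and interchanging $u_x$ with $v_x$ does not change $D$. So we may assume that $b_x(r_x)\leq1/2$ for non-meagerly many $x\in A_1$.

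For such an $x$, the set $h[\{k\in V:b_x(k)<2/3\}]$ is an open neighborhood of the only zero of $a_{\varphi(x)}$. By compactness, it contains $\{k\in K:a_{\varphi(x)}(k)<\delta\}$ for some rational $\delta>0$. One $\delta$ works for non-meagerly many $x$. Thus there are $\delta>0$, a non-empty open $O'\subset V^\#$, and a set $A_2\subset A_1$ dense in $O'$ with the following property.

\begin{quote}
$(\ast)$ If $x\in A_2$, $k\in V$ and $a_{\varphi(x)}(h(k))<\delta$, then $b_x(k)<2/3$.
\end{quote}

Pick $d\in A_0\cap O'$. Then $v_d\in D\cap V$, so $h(v_d)=p_e$ for some $e\in A_0$. The open set
$$
\{k\in V:b_d(k)>3/4\text{ and }a_e(h(k))<\delta/2\}
$$
contains $v_d$, so it contains some $B\in\B$. Choose $B'\in\B$ with $B'\subset h[B]$. We have $\inf b_d[B]\geq3/4$ and $\sup a_e[B']\leq\delta/2$. By the continuity arranged above, there are open neighborhoods $N\subset O'$ of $d$ and $N'$ of $e$ such that
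$$
\inf b_x[B]>2/3\ \text{ for }x\in A\cap N,\qquad\sup a_y[B']<\delta\ \text{ for }y\in A\cap N'.
$$

The open set $T=\{k\in V:\pi(k)\in N\text{ and }\pi(h(k))\in N'\}$ contains $v_d$. So $T^\#$ is a non-empty open subset of $O'$, and there is $x\in A_2\cap T^\#$. Then $x\in A\cap N$ and $\varphi(x)\in A\cap N'$. Any $k\in B$ with $h(k)\in B'$ now contradicts $(\ast)$.
\end{proof}

\section{Fibers of Rosenthal compacta}

We now show that one of the two constructions applies whenever $K$ is a separable Rosenthal compactum and $\nm(K)$ has an interior point. We use three known facts about a Rosenthal compactum $K$.
\begin{itemize}
\item[(R1)] $K$ is Fr\'echet: every point in the closure of a set is the limit of a sequence from that set (Bourgain, Fremlin and Talagrand \cite[Theorem 3F]{bft}).
\item[(R2)] The $G_\delta$-points of $K$ are dense (Bourgain \cite{bourgain}).
\item[(R3)] If $Q\subset K$ is countable and dense, then $C_Q(K)$ is analytic (Godefroy \cite[Theorem 4]{godefroy}).
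\end{itemize}
By (R1) and (R2), a separable Rosenthal compactum has cardinality at most $\C$ and has a countable dense set of $G_\delta$-points. In particular, it has a countable $\pi$-base.

We also use the Baire property of analytic sets and the following consequence of the Jankov--von Neumann theorem (see \cite[18.1, 21.6 and 8.38]{kechris}).
\begin{itemize}
\item[(U)] Let $M$ and $P$ be Polish, let $\Sigma\subset M\times P$ be Borel, and let $A$ be its projection to $M$. Then there are a Borel set $B\subset A$, with $A\setminus B$ meager, and a Borel function from $B$ to $P$ whose graph is contained in $\Sigma$.
\end{itemize}

By (R2), each fiber of a map onto a metrizable compactum contains a $G_\delta$-point of $K$. The next result chooses such a point, together with a local base at it, in a Borel way for comeagerly many fibers. One cannot simply quote (U) for this, because the statement that a function has only one zero involves a universal quantifier over $C(K)$.

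\begin{propo}\label{sections}
Let $K$ be a Rosenthal compactum with a countable dense set $Q$, and let $\pi:K\to M$ be a continuous map onto a metrizable compactum.
\begin{itemize}
\item[(a)] There is a Borel family $\pair{a_x}$ on $M$ such that, for comeagerly many $x$, the function $a_x$ has exactly one zero and this zero lies in $F_x$.
\item[(b)] There are $B\subset Y_\pi$, with $Y_\pi\setminus B$ meager, and a Borel family $\pair{b_x}$ on $B$ such that each $b_x$ takes both values $0$ and $1$ on $F_x$.
\end{itemize}
\end{propo}
\begin{proof}
By (R3), the continuous functions from $K$ to $[0,1]$ can be listed as $\{f_z:z\in P\}$, where $P$ is Polish and $z\mapsto f_z(q)$ is continuous for each $q\in Q$. By (R1), the function $z\mapsto f_z(k)$ is of the first Baire class for each $k\in K$. Fix a countable base $\V$ of $P$ with $P\in\V$.

Call a Borel family $a=\pair{a_x:x\in M}$ \emph{admissible} if, for every $x$, the zero set $Z(a_x)$ is a non-empty subset of $F_x$. One example is $c^0_x(k)=\rho(\pi(k),x)$, where $\rho\leq1$ is a metric for $M$. An admissible $a'$ \emph{refines} $a$ if $Z(a'_x)\subset Z(a_x)$ for all $x$. For admissible $a$, let
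$$
\Sigma(a)=\{\pair{x,z}\in M\times P:f_z\text{ takes both values $0$ and $1$ on }Z(a_x)\}.
$$
By compactness, $\pair{x,z}\in\Sigma(a)$ if and only if
$$
\inf_{q\in Q}\big(a_x(q)+f_z(q)\big)=\inf_{q\in Q}\big(a_x(q)+1-f_z(q)\big)=0.
$$
So $\Sigma(a)$ is Borel. For $V\in\V$, let $A(a,V)$ be the projection of $\Sigma(a)\cap(M\times V)$ to $M$. This set is analytic, and it can only decrease when $a$ is refined. By Urysohn's lemma, $A(a,P)$ is the set of those $x$ for which $a_x$ has more than one zero.

In particular $A(c^0,P)=Y_\pi$, and (b) follows by applying (U) to $\Sigma(c^0)$. For (a), we need an admissible $a$ such that $A(a,P)$ is meager.

\vskip6pt
\noindent Claim: There is an admissible $a$ such that $A(a,V)\setminus A(a',V)$ is meager for every refinement $a'$ of $a$ and every $V\in\V$.
\vskip6pt

Enumerate as $\pair{O_n,U_n}$ all pairs in which $O_n$ is a non-empty member of a fixed countable base of $M$ and $U_n\in\V$. Given $c^n$, let $c^{n+1}$ be a refinement of it with $A(c^{n+1},U_n)\cap O_n$ meager, if there is one. Otherwise let $c^{n+1}=c^n$. Put $a_x=\sum_n2^{-n-1}c^n_x$. Then $Z(a_x)=\bigcap_nZ(c^n_x)$ is non-empty, so $a$ is admissible and refines every $c^n$.

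Suppose that $a'$ refines $a$ and that $A(a,V)\setminus A(a',V)$ is not meager. By the Baire property, this set is comeager in $O_n$ for some $n$ with $U_n=V$. Then $A(a',V)\cap O_n$ is meager, so the first alternative occurred at step $n$. But then $A(a,V)\cap O_n$ is meager as well. This contradiction proves the Claim.

\vskip6pt
Let $a$ be as in the Claim and enumerate $\V\times2$ as $\{\pair{V_n,i_n}:n<\omega\}$. We define successive refinements $a^n$, starting with $a^0=a$. Given $a^n$, use (U) to find a Borel set $B_n\subset A(a^n,V_n)$ with $A(a^n,V_n)\setminus B_n$ meager, and a Borel function $z_n:B_n\to V_n$ with graph in $\Sigma(a^n)$. Put
$$
a^{n+1}_x=\begin{cases}
\frac12\big(a^n_x+|f_{z_n(x)}-i_n|\big)&\text{if }x\in B_n,\\
a^n_x&\text{otherwise.}
\end{cases}
$$
This family is admissible, because $f_{z_n(x)}$ takes the value $i_n$ on $Z(a^n_x)$ for $x\in B_n$. By the Claim, each $A(a,V_n)\setminus B_n$ is meager.

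Suppose that $A(a,P)$ is not meager. Choose $x\in A(a,P)$ outside all the sets $A(a,V_n)\setminus B_n$, and choose $k\in\bigcap_nZ(a^n_x)$. Let $R$ be the closure of the non-empty set $\{z\in P:\pair{x,z}\in\Sigma(a)\}$.

Let $V\in\V$ meet $R$ and let $i\in2$. Take $n$ with $\pair{V_n,i_n}=\pair{V,i}$. Then $x\in A(a,V_n)$, so $x\in B_n$. Since $\Sigma(a^n)\subset\Sigma(a)$, the point $z_n(x)$ lies in $V\cap R$. Since $k\in Z(a^{n+1}_x)$, we have $f_{z_n(x)}(k)=i$.

Thus $z\mapsto f_z(k)$ takes each of the values $0$ and $1$ on a dense subset of $R$. Its restriction to the non-empty closed set $R$ has no point of continuity, which is impossible for a function of the first Baire class. So $A(a,P)$ is meager.
\end{proof}

\begin{thm}\label{pair}
Let $K$ be a separable Rosenthal compactum. If $\nm(K)$ has non-empty interior, then $K$ has an incompatible pair.
\end{thm}
\begin{proof}
Let $U$ be the interior of $\nm(K)$. Then $\overline U$ is a separable Rosenthal compactum with no non-empty metrizable open subset. Intersecting an incompatible pair of $\overline U$ with $U$ gives one for $K$. So we may assume that $\nm(K)=K$.

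Let $\B$ be a countable $\pi$-base. For each $B\in\B$ choose a non-zero continuous function $K\to[0,1]$ that vanishes outside $B$. The diagonal of these functions is a map $\pi$ onto a metrizable compactum $M$. Each $B\in\B$ contains a fiber, so $\pi$ is irreducible.

\vskip6pt
\noindent Case 1: $Y_\pi$ is meager.
\vskip6pt

Let $G\subset M\setminus Y_\pi$ be a dense $G_\delta$-set. Then $H=\pi^{\leftarrow}[G]$ is a dense $G_\delta$-subset of $K$. The restriction $\pi:H\to G$ is a closed continuous bijection, so $H$ is metrizable. The closure $L$ of a non-empty open subset of $K$ is a separable non-metrizable Rosenthal compactum. So $C(L)$ is not separable, and $L$ is analytically non-metrizable by (R3). Proposition \ref{first} applies.

\vskip6pt
\noindent Case 2: $Y_\pi$ is not meager.
\vskip6pt

Proposition \ref{sections} provides the families required in Proposition \ref{second}.
\end{proof}

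\section{Number of dense subsets}

We pass from two incompatible sets to $\C$ types by the method used for $\arrow$ in \cite[Section 3]{hg-arrow}; see also \cite{nearly}. The two sets are placed so as to mark a closed nowhere dense set, and inside that set we put an arbitrary countable metrizable space. By a theorem of Mazurkiewicz and Sierpi\'nski \cite{ms}, the space $\Q$ has $\C$ pairwise non-homeomorphic subspaces.

\begin{propo}\label{many}
Let $K$ be a compactum with a countable dense set of $G_\delta$-points. If $K$ has an incompatible pair, then it has at least $\C$ types of countable dense subsets.
\end{propo}
\begin{proof}
Let $D$ and $E$ be incompatible dense subsets of the open set $U$. An isolated point of $U$ would belong to both of them and contradict incompatibility. So $U$ is crowded, and it has a dense subset $T$ homeomorphic to $\Q$, hence to $\Q\times\Q$. Extend the two open half-planes of $T$ determined by an axis to open subsets $V_0$ and $V_1$ of $U$. These are disjoint, because $T$ is dense in $U$. Let $F=\overline{V_0}$. The axis is a copy $R$ of $\Q$ contained in $\overline{V_0}\cap\overline{V_1}$, and hence in the boundary of $F$.

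Let $\U$ be a maximal disjoint family of non-empty open sets $O\subset K\setminus F$ that admit an open embedding $g_O:O\to U$. This family is countable. So there is a countable dense subset $S'$ of $K\setminus F$ such that $S'\cap O=g_O^{\leftarrow}[E]$ for each $O\in\U$. For $C\subset R$, put
$$
S_C=(D\cap V_0)\cup S'\cup C.
$$
This is a countable dense subset of $K$ whose intersection with the boundary of $F$ is $C$.

For any $S\subset K$, let $\Omega(S)$ be the union of all open sets $W\subset K$ that admit an open embedding $g:W\to U$ with $S\cap W=g^{\leftarrow}[D]$. We claim that $\overline{\Omega(S_C)}=F$. Clearly $V_0\subset\Omega(S_C)$. Suppose that $W$ and $g$ are as in the definition of $\Omega(S_C)$ and that $W\not\subset F$. By maximality, $W$ meets some $O\in\U$. The restriction of $g_O\circ g^{-1}$ to $g[W\cap O]$ then contradicts the incompatibility of $D$ and $E$. This proves the claim.

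If an autohomeomorphism $h$ carries $S_C$ onto $S_{C'}$, it carries $\Omega(S_C)$ onto $\Omega(S_{C'})$. So it preserves $F$ and its boundary, and $h[C]=C'$. Thus non-homeomorphic subsets of $R$ give different types.
\end{proof}

\begin{thm}\label{main}
Let $K$ be a separable Rosenthal compactum with fewer than $\C$ types of countable dense subsets. Then $\nm(K)$ is nowhere dense and scattered.
\end{thm}
\begin{proof}
By Theorem \ref{pair} and Proposition \ref{many}, the set $\nm(K)$ is nowhere dense. Fix a countable dense $S\subset K$ disjoint from it.

Suppose that $\nm(K)$ is not scattered, so that it has a closed crowded subset $L$. By (R2), the $G_\delta$-points of $L$ form a crowded first-countable space. Such a space has a countable crowded subspace $R$, and $R$ is homeomorphic to $\Q$. For $C\subset R$ we have $(S\cup C)\cap\nm(K)=C$. Since $\nm(K)$ is invariant, the sets $S\cup C$ represent $\C$ types, a contradiction.
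\end{proof}

\begin{coro}\label{cdh}
Every CDH Rosenthal compactum is metrizable. In fact, a CDH compactum $K$ is metrizable as soon as $C_Q(K)$ is analytic for one countable dense $Q\subset K$.
\end{coro}
\begin{proof}
Let $K$ be a CDH Rosenthal compactum. By Theorem \ref{main}, some countable dense set misses the invariant set $\nm(K)$. Hence all countable dense sets miss it, and $\nm(K)=\emptyset$.

If $C_Q(K)$ is analytic for one $Q$, then $K$ is Rosenthal or contains a copy of $\beta\omega$; see \cite{godefroy} and \cite[Theorem 6.1]{sailing}. The second alternative is excluded because CDH spaces have cardinality at most $\C$ \cite{avm}.
\end{proof}

\begin{coro}\label{firstcountable}
Every separable, first-countable, non-metrizable Rosenthal compactum $K$ has exactly $\C$ types of countable dense subsets.
\end{coro}
\begin{proof}
There are at most $\C$ types because $|K|\leq\C$. If there are fewer, then $\nm(K)$ has a relatively isolated point $p$ by Theorem \ref{main}. Let $L$ be a closed neighborhood of $p$ with $L\cap\nm(K)=\{p\}$. Since $p$ is a $G_\delta$-point, $L\setminus\{p\}$ is a countable union of compact sets. These are locally metrizable, hence metrizable. So the compactum $L$ has a countable network and is metrizable. This contradicts $p\in\nm(K)$.
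\end{proof}

\begin{exs}\label{examples}
(a) Consider a finite or countable product of separable first-countable Rosenthal compacta. If one factor is not metrizable, the product has $\C$ types of countable dense subsets. This applies to $\arrow\times\csf$, to ${}^{n}\arrow$ for $2\leq n<\omega$ and to ${}^{\omega}\arrow$, which were shown to have more than one type in \cite{hg-arrow}.

\vskip6pt\noindent
(b) The Helly space of all non-decreasing functions from $[0,1]$ to $[0,1]$ is a separable, first-countable, non-metrizable Rosenthal compactum. So it has $\C$ types of countable dense subsets.

\vskip6pt\noindent
(c) Let $K$ be a separable non-metrizable Rosenthal compactum. The space of Radon probability measures on $K$ is Rosenthal \cite{godefroy} and contains $K$, so it is not CDH.

\vskip6pt\noindent
(d) Let $X$ be a separable infinite-dimensional Banach space. The closed unit ball of $X^{**}$, with the weak$^*$ topology, is CDH if and only if $X^*$ is separable. Indeed, if the ball is CDH, then it has cardinality $\C$, so it is Rosenthal by the Odell--Rosenthal theorem \cite{odell-rosenthal}. It is therefore metrizable, which means that $X^*$ is separable. Conversely, if $X^*$ is separable, the ball is a Hilbert cube by Keller's theorem \cite{keller}, and the Hilbert cube is CDH \cite{fort}.
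\end{exs}

First-countability cannot be dropped from Corollary \ref{firstcountable}.

\begin{propo}\label{few}
There is a separable non-metrizable Rosenthal compactum with only countably many types of countable dense subsets.
\end{propo}
\begin{proof}
Take a topological sum of Cantor sets $U_t$, for $t\in\tree$. For each $\sigma\in\csf$ add a point $p_\sigma$ with basic neighborhoods
$$
N(\sigma,n)=\{p_\sigma\}\cup\bigcup\{U_{\sigma\restriction m}:m\geq n\}.
$$
The resulting space $L$ is separable, locally compact and Hausdorff. Let $K$ be its one-point compactification. The points $p_\sigma$ form an uncountable discrete set, so $K$ is not metrizable.

Enumerate the clopen subsets of the sets $U_t$ as $\{B_n:n<\omega\}$. Assign to $k\in K$ the characteristic function of
$$
\{\sigma:k\in N(\sigma,0)\}\cup\{n:k\in B_n\}\subset\csf\oplus\omega.
$$
This set is closed, so the function is of the first Baire class. The assignment is continuous and one-to-one. Thus $K$ is Rosenthal.

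Consider three kinds of pairs, each consisting of a space and a countable dense subset:
\begin{itemize}
\item[(1)] $\pair{\csf,S}$, with $S$ arbitrary;
\item[(2)] $\pair{L,S}$, where $S$ contains no $p_\sigma$;
\item[(3)] $\pair{L,S}$, where $\{\sigma:p_\sigma\in S\}$ is dense in $\csf$.
\end{itemize}
Any two pairs of the same kind are homeomorphic. For (1) this holds because $\csf$ is CDH, and for (2) we apply this fact to each $U_t$. For (3), a back-and-forth argument with finite partial isometries of $\csf$ gives an automorphism $\theta$ of the tree $\tree$ that matches the two dense sets of branches. We then map each $U_t$ onto $U_{\theta(t)}$ so as to match the remaining points.

It now suffices to show that, for each countable dense $S\subset L$, the pair $\pair{L,S}$ is a countable topological sum of pairs of these kinds. The type of a countable dense subset of $K$ is then determined by the numbers of summands of each kind and by whether it contains the point at infinity.

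Let $A=\{\sigma:p_\sigma\in S\}$, and let $F$ be the closure of the union of all crowded subsets of $A$. The set $A\setminus F$ is scattered, hence $G_\delta$. So $\csf\setminus(F\cup A)$ is an $F_\sigma$-set, and by zero-dimensionality it is a countable disjoint union of compact sets. Applying the Cantor--Bendixson theorem to these, we obtain a countable partition of $\csf$ into closed sets $F_n$. Each $F_n$ is a singleton, a perfect set disjoint from $A$, or a perfect set in which $A$ is dense.

Write $[t]$ for the set of branches through $t$, and assign $t$ to the least $n$ with $[t]\cap F_n\neq\emptyset$. Let $L_n$ consist of the points $p_\sigma$ with $\sigma\in F_n$ and the sets $U_t$ with $t$ assigned to $n$. For each $n$ there is $m$ such that no $[t]$ with $|t|=m$ meets both $F_n$ and an earlier $F_j$. It follows that the sets $L_n$ form an open partition of $L$. Moreover, $L_n$ is the sum of finitely many sets $U_s$ and of the sets
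$$
\{p_\sigma:\sigma\in F_n\cap[t]\}\cup\bigcup\{U_s:t\subset s,\ [s]\cap F_n\neq\emptyset\},
$$
where $|t|=m$ and $[t]$ meets $F_n$.

If $F_n$ is a singleton, the displayed set is a Cantor set. If $F_n$ is perfect, merge each $U_s$ in it with $U_{s'}$, where $s'$ is the first node extending $s$ at which the tree of $F_n$ splits. Each merged set is a Cantor set, and the splitting nodes form a copy of $\tree$. This exhibits a summand of kind (2) or (3).
\end{proof}

\section{Other classes of compacta}

In ZFC, the word ``analytic'' in Corollary \ref{cdh} cannot be replaced by ``$\mathbf\Sigma^1_2$''. Assume MA, $\neg$CH and $\omega_1=\omega_1^L$. Then $K={}^{\omega_1}2$ is CDH \cite{steprans-zhou}, and every set of $\omega_1$ reals is coanalytic \cite{martin-solovay}. Since $C_Q(K)$ is the uniform closure of a set of size $\omega_1$, it is $\mathbf\Sigma^1_2$. Under the usual regularity hypotheses, however, our results do extend.

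\begin{thm}\label{higher}
Assume one of the following.
\begin{itemize}
\item[(i)] Projective Determinacy holds, and $\Gamma$ is the class of projective sets.
\item[(ii)] The universe is a generic extension by the L\'evy collapse of an inaccessible cardinal to $\omega_1$, and $\Gamma$ is the class of sets definable from ordinals and a real.
\end{itemize}
Let $K$ be a non-metrizable compactum with $C_Q(K)\in\Gamma$ for some countable dense $Q\subset K$. If $K$ is first-countable, it has exactly $\C$ types of countable dense subsets. In case (ii), $K$ is not CDH even if it is not first-countable.
\end{thm}
\begin{proof}
In both cases $\Gamma$ is closed under Boolean operations and under quantification over integers and reals. Statement (U) holds for all $\Sigma\in\Gamma$; see \cite[Sections 38 and 39]{kechris} for (i) and \cite{solovay} for (ii). Also, by Feng \cite{feng}, for every open graph on a set in $\Gamma$, either the set is a countable union of independent sets or it contains a Cantor set any two points of which are adjacent.

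Suppose that $K$ is first-countable. Then (R1) and (R2) hold for $K$ and its closed subspaces. If $U\subset K$ is open and non-empty, then $C_{Q\cap U}(\overline U)$ is a projection of $C_Q(K)$ by Tietze's theorem, so it belongs to $\Gamma$. To repeat the proofs of Theorems \ref{pair} and \ref{main} and Corollary \ref{firstcountable}, we only need to replace the two uses of (R3). Let $L=\overline U$ and $Q'=Q\cap U$.

First, if $L$ is not metrizable, then it is analytically non-metrizable. Indeed, for some $\varepsilon>0$ the set $C_{Q'}(L)$ is not a countable union of sets of norm diameter at most $\varepsilon$. The relation $\|f-g\|>\varepsilon$ is open in the product topology. So Feng's theorem gives a Cantor set in $C_{Q'}(L)$ whose points are at mutual distance greater than $\varepsilon$.

Second, Proposition \ref{sections} holds for every continuous map $\pi$ from $L$ onto a metrizable compactum. Part (b) follows from (U), using the same formula with infima over $Q'$. For (a), observe that a continuous $f:L\to[0,1]$ has exactly one zero, lying in $F_x$, if and only if $\inf f[Q']=0$ and the following holds: whenever $q_n\in Q'$ and $f(q_n)\to0$, we have $\pi(q_n)\to x$ and $\pair{g(q_n):n<\omega}$ converges for every $g\in C_{Q'}(L)$. So this relation between $x$ and $f{\restriction}Q'$ is in $\Gamma$. By first-countability, there is such an $f$ for every $x$, and (U) gives (a).

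This proves the first assertion. In case (ii) CH holds, and under CH every CDH compactum is first-countable \cite{avm}. The second assertion follows.
\end{proof}

Proposition \ref{second} does not require $Y_\pi$ to be definable, so it also applies to arbitrary ordered compacta. For $Y\subset(0,1)$, let $\arrow(Y)$ be the set $([0,1]\times\{0\})\cup(Y\times\{1\})$ with the topology of the lexicographic order. Its weight is $|Y|+\omega$, and every crowded separable linearly ordered compactum is homeomorphic to such a space \cite{ostaszewski}.

A subset $Y$ of a Polish space is a \emph{$\lambda'$-set} if every countable subset of that space lies in a $G_\delta$-set whose intersection with $Y$ is countable. The next result shows that the use of $\lambda'$-sets in \cite{lambda} was necessary. Its first step extends the argument given for $\arrow$ in \cite{avm}; compare also the final remarks of \cite{hg-cantor}.

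\begin{propo}\label{ordered}
If $\arrow(Y)$ is CDH, then $Y$ is a $\lambda'$-set in $[0,1]$.
\end{propo}
\begin{proof}
The space $\arrow(Y)$ is first-countable, and the projection $\pi:\arrow(Y)\to[0,1]$ is irreducible with $Y_\pi=Y$. For $x\in Y$, let $b_x$ be the characteristic function of the clopen set $\{k:k\geq\pair{x,1}\}$, and let
$$
a_x(k)=\max\{b_x(k),|\pi(k)-x|\}.
$$
These are Borel families on $Y$ that satisfy (i) and (ii) of Proposition \ref{second}. By that result and Proposition \ref{many}, the set $Y$ is meager. As in Case 1 of Theorem \ref{pair}, the space $\arrow(Y)$ has a dense second-countable $G_\delta$-subset. Since $\arrow(Y)$ is CDH, each of its countable subsets lies in such a set.

Given a countable $C\subset[0,1]$, choose open sets $O_n\supset\pi^{\leftarrow}[C]$ such that $H=\bigcap_nO_n$ has a countable base. Then $G=\bigcap_nO_n^\#$ is a $G_\delta$-set containing $C$. If $x\in G\cap Y$, then $\pair{x,1}$ belongs to $H$ and is the least element of some member of the base. So $G\cap Y$ is countable.
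\end{proof}

\begin{coro}\label{weights}
Let $\kappa$ be an uncountable cardinal. There is a linearly ordered CDH compactum of weight $\kappa$ if and only if there is a $\lambda'$-set of size $\kappa$ in $\csf$. Consequently, the existence of a linearly ordered CDH compactum of weight $\C$ is independent of ZFC.
\end{coro}
\begin{proof}
A compactum is constructed from such a $\lambda'$-set in \cite[Lemma 2.3 and Section 5]{lambda}. Conversely, let $K$ be a linearly ordered CDH compactum of weight $\kappa$, and let $I$ be its set of isolated points. The set $\overline I\setminus I$ is closed, nowhere dense and invariant, so it is empty. Hence $I$ is finite and $K\setminus I$ is a crowded CDH compactum. It is homeomorphic to some $\arrow(Y)$ with $|Y|=\kappa$, and $Y$ is a $\lambda'$-set by Proposition \ref{ordered}. So is the preimage of $Y$ under the usual at most two-to-one map from $\csf$ onto $[0,1]$.

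There are $\lambda'$-sets of size $\omega_1$ in ZFC (see \cite{lambda}), so weight $\C$ occurs under CH. After adding $\omega_2$ Cohen reals to a model of CH, every $\lambda'$-set has size at most $\omega_1$ by \cite[Theorem 22]{miller}, so weight $\C$ does not occur.
\end{proof}

\end{document}
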